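\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MI}{MI}

\title{A Bogolyubov--Ruzsa lemma with linear bounds for sets of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial Bogolyubov conjecture predicts that if $A\subset\F_2^n$ has density $\alpha$, then a bounded sumset of $A$ contains a subspace of codimension $O(\log\alpha^{-1})$. The best general bound in the literature is $O(\log^2\alpha^{-1})$. Hosseini, Kelley and Lovett showed that almost-periodicity of convolutions in total variation cannot give a linear bound.

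We prove a linear bound under an additional hypothesis, by a different method. Suppose that some real polynomial of degree $D$ in a family of $250D$-wise independent characters has most of its $L^2$ mass on $A$. Then $16A$ contains a subspace of codimension $O(D)$, however large the family is. In particular, the conjecture holds for Hamming balls in every linear code whose dual distance is at least a large constant times $\log(2/\alpha)$. The proof writes a convolution of eight densities on the cube exactly as a mixture of subcubes. The general conjecture is not settled here.
\end{abstract}

\section{Introduction}

The Bogolyubov--Ruzsa lemma finds a large subspace inside a bounded sumset of a dense set. We begin with some notation. Throughout, $\F=\F_2$. The density of $A\subset\F^n$ is $\alpha=|A|/2^n$, and $kA$ is the set of sums of $k$ elements of $A$. We write
\[
\chi_\gamma(x)=(-1)^{\gamma\cdot x},\qquad \widehat f(\gamma)=\E_x f(x)\chi_\gamma(x),\qquad (f*g)(t)=\E_xf(x)g(x+t).
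\]
Norms are taken with respect to the uniform probability measure. A function $f$ is a \emph{density} if $f\ge0$ and $\E f=1$. The density of the uniform distribution on a set $S$ is denoted $\varphi_S$.

Sanders~\cite{San} proved that $4A$ contains a subspace of codimension $O(\log^4(2/\alpha))$. This was improved recently.

\begin{theorem}[\cite{Fei,HKL,PRS}]\label{thm:known}
Let $A\subset\F^n$ have density $\alpha$. Then $4A$ contains a subspace of codimension $O(\log^3(2/\alpha))$, and $8A$ contains a subspace of codimension $O(\log^2(2/\alpha))$.
\end{theorem}

Both statements are due to Hosseini, Kelley and Lovett~\cite{HKL}. Fei~\cite{Fei} proved the first independently, and Polcyn, Reiher and Schoen~\cite{PRS} obtained the quadratic bound with twelve summands. The truth is expected to be linear.

\begin{conjecture}[Polynomial Bogolyubov conjecture]\label{conj}
There is a constant $k$ such that for every $A\subset\F^n$ of density $\alpha$, the set $kA$ contains a subspace of codimension $O(\log(2/\alpha))$.
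\end{conjecture}

This conjecture strengthens the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT}. It also stands in the way of an optimal bilinear Bogolyubov--Ruzsa lemma. Hosseini and Lovett~\cite{HL} found a bilinear variety of codimension $O(\log^{80}\alpha^{-1})$ in a bounded directional sumset of any dense subset of $\F^n\times\F^n$, and the exponent was lowered to $8$ in~\cite{PRS}. As noted in~\cite{HL}, the bilinear statement contains the linear one, so exponent $1$ would imply Conjecture~\ref{conj}.

The proofs of Theorem~\ref{thm:known} find a subspace under which a convolution is almost invariant, and this approach has a limit. By~\cite[Theorem 4]{HKL}, a subspace under which the $k$-fold convolution of $\varphi_A$ is almost invariant in $L^1$ may need codimension $\Omega_k(\log^{k/(k-1)}\alpha^{-1})$.

In this note we write a convolution as a mixture of uniform distributions on many different affine subspaces. The convolution need not be nearly invariant under any of them, but its support contains all of them. This gives linear bounds for the following class of sets.

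Call $\gamma_1,\dots,\gamma_N\in\F^n$ \emph{$r$-independent} if $\sum_{i\in S}\gamma_i\ne0$ whenever $1\le|S|\le r$. Here $N$ may be much larger than $n$. A function $P:\F^n\to\mathbb R$ has \emph{degree at most $D$} in this family if its Fourier transform is supported on sums of at most $D$ of the $\gamma_i$.

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
Let $D\ge1$, and let $P\neq0$ have degree at most $D$ in a $250D$-independent family. Let $A\subset\F^n$ satisfy
\[
\E\big[P^2\,1_{\F^n\setminus A}\big]\le\varepsilon\,\E P^2 .
\]
Then $8A$ contains all but a $16\varepsilon$ fraction of an affine subspace of codimension at most $248D$. If $\varepsilon\le1/40$, then $16A$ contains a subspace of codimension at most $248D$.
\end{theorem}

The indicator of a subspace of codimension $D$ has degree $D$ in an independent family, so the bound is optimal up to the constant. The same example shows that Conjecture~\ref{conj} is equivalent to the assertion that some bounded sumset of $A$ satisfies the hypothesis with $\varepsilon=1/40$ and $D=O(\log(2/\alpha))$. We do not know how to prove this assertion in general. The difficulty is the independence assumption: every function has degree one in the family of all characters.

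We give two applications. Bogolyubov's original argument bounds the codimension by the dimension of the large spectrum of $A$. The first application replaces the dimension by the radius of a Hamming ball that contains most of the spectrum.

\begin{corollary}\label{cor:energy}
Let $A\subset\F^n$ be nonempty. Suppose that at least $98\%$ of the additive energy $\sum_\gamma\widehat{1_A}(\gamma)^4$ comes from sums of at most $D$ elements of a $250D$-independent family. Then $32A$ contains a subspace of codimension at most $248D$.
\end{corollary}

The sets that witness the barrier in~\cite{HKL} satisfy this hypothesis with $D=O(\log\alpha^{-1})$, as we check in Section~\ref{sec:cor}. Those particular sets are easy to handle directly. The point is that the barrier does not apply to our method.

For the second application, recall that a linear code $G\subset\F^N$ has dual distance greater than $r$ exactly when its coordinate functionals are $r$-independent.

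\begin{corollary}\label{cor:code}
There is an absolute constant $C$ with the following property. Let $G\subset\F^N$ be a linear code with dual distance at least $C\log(2/\alpha)$. Let $A$ be the intersection of $G$ with a Hamming ball of any center, and suppose that $|A|\ge\alpha|G|$. Then $16A$ contains a subcode of codimension at most $C\log(2/\alpha)$ in $G$.
\end{corollary}

For example, put $d=\log(2/\alpha)$ and $N=d^{O(1)}$. Duals of BCH codes give such codes of dimension $O(d\log d)$, where Theorem~\ref{thm:known} says nothing.

The main ingredient in the proof is a decomposition theorem on the cube. For $f:\F^N\to[0,\infty)$ define
\[
I(f)=\sum_{i=1}^N\E_z\Big(\sqrt{f(z)}-\sqrt{f(z+e_i)}\Big)^2 ,
\]
which is a discrete Fisher information. For a density $f$ let $\Ent(f)=\E f\ln f$. A \emph{subcube} of codimension $r$ is obtained by fixing $r$ coordinates.

\begin{theorem}\label{thm:cube}
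Let $f_1,\dots,f_8$ be densities on $\F^N$. There is a random subcube $C$ such that $f_1*\dots*f_8=\E_C\varphi_C$ and
\[
\E\codim C\le \Phi(f_1,\dots,f_8):=5\sum_{j=1}^6I(f_j)+\Ent(f_7)+\Ent(f_8).
\]
\end{theorem}

Mixtures of subcubes are known in communication complexity as conical juntas. G\"o\"os, Lovett, Meka, Watson and Zuckerman~\cite{GLMWZ} used them to approximate rectangles, for gadgets with logarithmically many bits. In Theorem~\ref{thm:cube} the representation is exact and the bound does not depend on $N$. Coordinatewise arguments for sumsets also appear in the work of Green and Tao~\cite{GT} on compressions and downsets.

\subsection{Two complements to Theorem~\ref{thm:main}}

Applications of the Bogolyubov--Ruzsa lemma often require every element of the subspace to have many representations. Our proof gives this with a polynomial count.

\begin{theorem}\label{thm:robust}
Under the hypotheses of Theorem~\ref{thm:main} with $\varepsilon\le1/40$, there is a subspace $V$ of codimension at most $248D$ such that every $v\in V$ is a sum of $16$ elements of $A$ in at least $2^{-O(D)}2^{15n}$ ways.
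\end{theorem}

There is also one situation in which we can allow arbitrary linear relations among the characters. It is proved by a second, unrelated decomposition into subspaces.

\begin{theorem}\label{thm:pd}
Let $P:\F^n\to\mathbb R$ be nonzero with $\widehat P\ge0$. Let $m\ge16$ be even, and suppose that $\|P\|_{2m}\le\frac32\|P\|_m$. Put $A=\{x:|P(x)|\ge\|P\|_m/5\}$. Then $4A$ contains a subspace of codimension at most $2m$.
\end{theorem}

If in addition $\|P\|_m\ge10\|P\|_{m/K}$, as happens with constant $K$ for Gaussian moment growth, then $\alpha\le2^{-m/K}$ by Markov's inequality. The codimension is then at most $2K\log_2\alpha^{-1}$. We have not tried to optimize any constants.

\paragraph*{Paper organization.} Section~\ref{sec:main} proves Theorems~\ref{thm:cube} and~\ref{thm:main}. Section~\ref{sec:robust} proves Theorem~\ref{thm:robust}, Section~\ref{sec:cor} proves the two corollaries, and Section~\ref{sec:pd} proves Theorem~\ref{thm:pd}.

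\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof has six steps. Steps 1--5 prove Theorem~\ref{thm:cube} by induction on $N$, the case $N=0$ being trivial. Step 6 transfers the decomposition to $\F^n$.

In the induction we remove one coordinate, and decide at random whether it is fixed or free in the subcube. Making this decision reveals information about the other coordinates, which increases $\Phi$. Removing the coordinate decreases $\Phi$. We arrange that the decrease pays both for the information and for the probability of fixing the coordinate.

\paragraph{Step 1.}
Let $X_1,\dots,X_8$ be independent with densities $f_1,\dots,f_8$. Let $Y_j\in\F^{N-1}$ consist of the first $N-1$ coordinates of $X_j$, and let $s_j\in\{\pm1\}$ encode the last coordinate. Write $a_j$ for the density of $Y_j$, and put
\[
b_j(y)=\E[s_j\mid Y_j=y],\qquad \beta_j=\E\,b_j(Y_j)^2,
\]
with $b_j(y)=0$ when $a_j(y)=0$. Thus $f_j(y,s)=a_j(y)(1+sb_j(y))$. Let $Y=(Y_1,\dots,Y_8)$.

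A \emph{rule} is a finitely supported random variable $T$, jointly distributed with $Y$, together with an output $o=o(T)\in\{-1,0,1\}$, such that:
\begin{enumerate}
\item[(a)] for every $\tau$ there are nonnegative functions $p_{j,\tau}$ with $\Pr[T=\tau\mid Y=y]=\prod_{j}p_{j,\tau}(y_j)$;
\item[(b)] $\E[o\mid Y]=\prod_jb_j(Y_j)$.
\end{enumerate}
By (a), the $Y_j$ are independent given $T=\tau$. Their conditional densities $a_j^\tau$ are proportional to $a_jp_{j,\tau}$.

Given a rule, let $s=o$ if $o\ne0$, and let $s$ be a fresh uniform sign if $o=0$. By (b), the signs $s$ and $s_1\cdots s_8$ have the same distribution given $Y$. Hence $(Y_1+\dots+Y_8,s)$ has density $f_1*\dots*f_8$.

Now condition on $T$. The sum $Y_1+\dots+Y_8$ has density $a_1^T*\dots*a_8^T$, which is a mixture of subcubes by induction. The sign $s$ is either constant, or uniform and independent of this sum. So it suffices to find a rule with
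\begin{equation}\label{eq:goal}
\Pr[o\ne0]+\E\,\Phi(a_1^T,\dots,a_8^T)\le\Phi(f_1,\dots,f_8).
\end{equation}

\paragraph{Step 2.}
We compute how $I$ and $\Ent$ change. Fix $j$ and omit it from the notation in this step. Suppose that $U$ is generated from $Y$ with probabilities $p(u\mid y)$, and let $a^U$ be the conditional density of $Y$. Define
\[
\kappa_U(y,y')=\sum_u\sqrt{p(u\mid y)\,p(u\mid y')}\in[0,1].
\]
Since $I$ is homogeneous of degree one, expanding the squares gives
\begin{equation}\label{eq:channel}
\E\,I(a^U)=\sum_uI\big(a\cdot p(u\mid\cdot)\big)=I(a)+2\sum_{i<N}\E_y\sqrt{a(y)a(y+e_i)}\,\big(1-\kappa_U(y,y+e_i)\big).
\end{equation}
Let $R\ge0$ be the last term of \eqref{eq:channel} when $U=s$.

The directions $i<N$ contribute exactly $\E\,I(a^s)=I(a)+R$ to $I(f)$. The last direction contributes $\E_y\,a(y)\big(2-2\sqrt{1-b(y)^2}\big)\ge\beta$. Therefore
\begin{equation}\label{eq:fisher}
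I(f)\ge I(a)+R+\beta=\E\,I(a^s)+\beta .
\end{equation}

Next let $U=(s',s'')$ consist of two copies of $s$ that are independent given $Y$. Then $\kappa_U=\kappa_s^2$. Since $1-\kappa^2\le2(1-\kappa)$, equation \eqref{eq:channel} gives
\begin{equation}\label{eq:two}
\E\,I\big(a^{(s',s'')}\big)\le I(a)+2R .
\end{equation}

For the entropy, apply the chain rule in its two orders. A sign with mean $b$ has relative entropy at least $b^2/2$ from the uniform sign, by Pinsker's inequality. So
\begin{equation}\label{eq:ent}
\Ent(f)\ge\E\Ent(a^s),\qquad \Ent(f)\ge\Ent(a)+\beta/2 .
\end{equation}

\paragraph{Step 3.}
Suppose that $\beta_j\ge1/5$ for some $j\le6$. Take $T=(s_1,\dots,s_8)$ and $o=s_1\cdots s_8$. This is a rule. By \eqref{eq:fisher} and \eqref{eq:ent}, the expected value of $\Phi$ drops by at least $5\beta_j\ge1$, so \eqref{eq:goal} holds.

From now on we assume that $\beta_1,\dots,\beta_6<1/5$.

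\paragraph{Step 4.}
We construct the part of the rule that involves the last two variables. Abbreviate $b_j=b_j(Y_j)$ and $c_j=|b_j|$, and write $x_+=\max(x,0)$. Given $Y_7,Y_8$, draw a label $T'$ with output $o'$ as follows, where $\sigma,\sigma'\in\{\pm1\}$:
\[
\begin{array}{c|c|c}
\text{label}&\text{probability}&o'\\\hline
\sigma&\frac12(1+\sigma c_7)(1-\sigma c_8)&0\\
(\sigma,\sigma')&(\sigma b_7)_+\,(\sigma'b_8)_+&\sigma\sigma'
\end{array}
\]
The two labels in the first row have total probability $1-c_7c_8$, and the four in the second row have total probability $c_7c_8$. Each probability is a nonnegative function of $Y_7$ times a nonnegative function of $Y_8$. Moreover $\E[o'\mid Y]=b_7b_8$.

Put $\delta=(\beta_7+\beta_8)/4\le1/2$, so that $\beta_7\beta_8\le4\delta^2$. We claim that
\begin{equation}\label{eq:last}
\Pr[o'\ne0]\le2\delta,\qquad \MI(Y_7;T')+\MI(Y_8;T')\le26\delta,
\end{equation}
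where $\MI$ is mutual information in nats. The first bound holds because $\E\,c_7c_8\le\sqrt{\beta_7\beta_8}$.

The second bound is trivial if $\delta=0$, so assume $\delta>0$. Let $q$ give mass $(1-\delta)/2$ to each label in the first row, and mass $\delta/4$ to each label in the second. Since $Y_7$ and $Y_8$ are independent, the sum in \eqref{eq:last} is at most $\MI(Y_7,Y_8;T')$. This is at most the expected relative entropy of the conditional law of $T'$ from $q$, which is in turn at most the expected $\chi^2$-divergence. That divergence equals
\[
\E\left[\frac{(1-c_7c_8)^2+(c_7-c_8)^2}{1-\delta}+\frac{4c_7^2c_8^2}{\delta}\right]-1
\le\frac{1+4\delta}{1-\delta}-1+16\delta\le26\delta .
\]
This proves \eqref{eq:last}.

\paragraph{Step 5.}
By \eqref{eq:ent}, removing the last coordinate from $f_7$ and $f_8$ gains at least $2\delta$. This need not cover the cost in \eqref{eq:last}. We use the first six variables to ensure that $T'$ is rarely consulted.

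For each $j\le6$ draw a pair $(s_j',s_j'')$ from $Y_j$ as in Step 2. Given $Y$, these six pairs and $T'$ are drawn independently. Put $u_j=(s_j'+s_j'')/2\in\{-1,0,1\}$. The $u_j$ are independent, and
\[
\E[u_j\mid Y]=b_j(Y_j),\qquad\Pr[u_j\ne0]=\frac{1+\beta_j}2\le\frac35 .
\]
Define $o=u_1\cdots u_6\,o'$. It satisfies (b).

We evaluate this product lazily. Choose a uniformly random order on $\{1,\dots,6\}$ and reveal the pairs in that order, stopping as soon as some $u_j$ is zero. If none is zero, reveal $T'$ as well. Let $T$ consist of the order and everything that was revealed. Then $T$ determines $o$. Property (a) holds because the probability of a given transcript is $1/6!$ times the product of the probabilities of its revealed entries.

Fix $j\le6$. The event that the $j$th pair is revealed is independent of $(Y_j,s_j',s_j'')$. Its probability is at most
\[
\frac16\sum_{i=0}^5\Big(\frac35\Big)^i<\frac12 .
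\]
If the pair is not revealed, then $a_j^T=a_j$. If it is revealed, then $a_j^T$ is the conditional density of $Y_j$ given that pair. By \eqref{eq:two} and \eqref{eq:fisher},
\[
\E\,I(a_j^T)\le I(a_j)+\tfrac12\cdot2R_j\le I(f_j).
\]

Similarly, the event that $T'$ is revealed is independent of $(Y_7,Y_8,T')$. Its probability is $\rho\le(3/5)^6<1/20$. So for $j=7,8$ we have $\E\Ent(a_j^T)=\Ent(a_j)+\rho\MI(Y_j;T')$. By \eqref{eq:last} and \eqref{eq:ent},
\[
\Pr[o\ne0]+\E\big[\Ent(a_7^T)+\Ent(a_8^T)\big]\le\Ent(a_7)+\Ent(a_8)+\tfrac{28}{20}\delta\le\Ent(f_7)+\Ent(f_8).
\]
The last two displays give \eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:cube}.

\paragraph{Step 6.}
Let $P$ have degree at most $D$ in the $250D$-independent family $\gamma_1,\dots,\gamma_N$, normalized so that $\E P^2=1$. Define $\iota:\F^n\to\F^N$ by $\iota(x)=(\gamma_i\cdot x)_{i\le N}$. Then $P=Q\circ\iota$ for some $Q:\F^N\to\mathbb R$ of Fourier degree at most $D$.

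The character of $\F^N$ indexed by $S\subset[N]$ pulls back to $\chi_{\gamma_S}$, where $\gamma_S=\sum_{i\in S}\gamma_i$. By independence, the $\gamma_S$ with $|S|\le2D$ are distinct. So on functions of degree at most $2D$, composition with $\iota$ only relabels Fourier coefficients. In particular it preserves means and commutes with convolution. Hence $Q^2$ is a density, and $f=P^2$ satisfies
\[
f^{*8}=(Q^2)^{*8}\circ\iota .
\]

We bound $\Phi$ for eight copies of $Q^2$. Since $\big||u|-|v|\big|\le|u-v|$,
\[
I(Q^2)\le4\sum_S|S|\,\widehat Q(S)^2\le4D .
\]
Gross's logarithmic Sobolev inequality~\cite{Gross} states that $\Ent(Q^2)\le2\sum_S|S|\widehat Q(S)^2$ when $\E Q^2=1$. So $\Ent(Q^2)\le2D$. Theorem~\ref{thm:cube} now gives a random subcube $C$ with
\[
f^{*8}=\E_C[\varphi_C\circ\iota],\qquad \E\codim C\le124D .
\]

With probability at least $1/2$ we have $\codim C\le248D$. In that case the $\gamma_i$ that correspond to the fixed coordinates of $C$ are linearly independent. So $U=\iota^{-1}(C)$ is an affine subspace of the same codimension, and $\varphi_C\circ\iota=\varphi_U$. The remaining terms of the mixture are nonnegative. It follows that for every $S\subset\F^n$ there is an affine subspace $U$ with
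\begin{equation}\label{eq:select}
\codim U\le248D,\qquad\frac{|S\cap U|}{|U|}\le2\,\E\big[f^{*8}1_S\big].
\end{equation}

Take $S=\F^n\setminus8A$. Eight independent samples from $f$ all lie in $A$ with probability at least $1-8\varepsilon$. So the right side of \eqref{eq:select} is at most $16\varepsilon$, which proves the first assertion.

If $\varepsilon\le1/40$, then $8A$ contains more than half of $U$. For each $v$ in the subspace $U+U$, the set $8A\cap U$ therefore meets its translate by $v$. Thus $v\in16A$. \qed

\section{Proof of Theorem~\ref{thm:robust}}\label{sec:robust}

Only the choice of $S$ in Step 6 changes. Bonami's inequality~\cite{Bonami} states that $\E Q^4\le9^D(\E Q^2)^2$ when $Q$ has degree at most $D$. The family is $4D$-independent, so $\E f^2=\E Q^4\le9^D$. Define
\[
g=(f1_A)^{*8},\qquad h=(f^2)^{*8},\qquad M=10^4\cdot9^{9D},
\]
and let $S$ be the set of $t$ with $g(t)<0.01$ or $h(t)>M$.

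We have $0\le g\le f^{*8}$ and $\E g\ge(1-1/40)^8\ge0.8$. So the set $\{g<0.01\}$ has mass at most $0.21$ under $f^{*8}$. Since $\E h\le9^{8D}$, the set $\{h>M\}$ has density at most $10^{-4}9^{-D}$. As $\|f^{*8}\|_2\le\|f\|_2\le3^D$, the Cauchy--Schwarz inequality shows that it has mass at most $0.01$ under $f^{*8}$. By \eqref{eq:select}, there is an affine subspace $U$ of codimension at most $248D$ with $|S\cap U|\le0.44|U|$.

Another application of Cauchy--Schwarz gives $g(t)^2\le h(t)\,1_A^{*8}(t)$. Hence $1_A^{*8}(t)\ge10^{-4}/M$ for all $t\notin S$. Let $V=U+U$ and fix $v\in V$. For at least $0.12|U|$ points $t\in U$, neither $t$ nor $t+v$ lies in $S$. Therefore
\[
1_A^{*16}(v)\ge0.12\cdot2^{-248D}\cdot\big(10^{-4}/M\big)^2=2^{-O(D)} .
\]
The number of representations of $v$ is $2^{15n}\,1_A^{*16}(v)$. \qed

\section{Proofs of Corollaries~\ref{cor:energy} and~\ref{cor:code}}\label{sec:cor}

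\begin{proof}[Proof of Corollary~\ref{cor:energy}]
Let $F=1_A*1_A$, so that $\|F\|_2^2=\sum_\gamma\widehat{1_A}(\gamma)^4$. Let $P$ be the part of the Fourier expansion of $F$ that is supported on sums of at most $D$ elements of the family. By Parseval's identity, $\|F-P\|_2^2\le\frac{2}{98}\|P\|_2^2$. Since $F$ vanishes outside $2A$,
\[
\E\big[P^21_{\F^n\setminus2A}\big]\le\|F-P\|_2^2\le\tfrac1{40}\E P^2 .
\]
Now apply Theorem~\ref{thm:main} to $2A$.
\end{proof}

We check the claim about the barrier example of~\cite{HKL}. There $A=B^t$, where $B=\{x\in\F^m:|x|<m/2\}$ and $m$ is odd, so $\alpha=2^{-t}$. The function $\varphi_B-1$ is a $\pm1$-valued majority function. Each of its Fourier coefficients is bounded in absolute value by the influence of a coordinate, which is $O(m^{-1/2})$. The squares of the coefficients sum to $1$. Hence $\sum_S|S|\widehat{\varphi_B}(S)^4=O(1)$. Under the distribution proportional to $\widehat{1_A}^{\,4}$ the $t$ blocks are independent, so the mean Hamming weight is $O(t)$. Markov's inequality gives the hypothesis of Corollary~\ref{cor:energy} with $D=O(t)$.

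\begin{proof}[Proof of Corollary~\ref{cor:code}]
We take $P$ to be a sum of consecutive Krawtchouk polynomials. Test functions of this kind are familiar from the spectral approach to linear programming bounds for codes~\cite{FT,NS}.

Let $d=\lceil\log_2(2/\alpha)\rceil$ and $D=16000d$. Choose $C$ so that the dual distance exceeds $250D$. If $N\le2D$, the zero subcode will do, so assume $N\ge2D+1$.

Let $z$ be the center of the ball. For $x\in G$ put $\xi_i=(-1)^{x_i+z_i}$ and $K=\sum_i\xi_i$. Then $A=\{x\in G:K\ge\theta\}$ for some $\theta$. The $\xi_i$ are $250D$-wise independent uniform signs, so $\E K^{2d}\le(2dN)^d$. Since $A$ has density at least $2^{-d}$, Markov's inequality gives $\theta\le2\sqrt{dN}$.

Define
\[
p_j=\binom Nj^{-1/2}\sum_{|S|=j}\prod_{i\in S}\xi_i,\qquad \lambda_j=\sqrt{j(N-j+1)} .
\]
The functions $p_0,\dots,p_{D+1}$ are orthonormal on $G$, and $Kp_j=\lambda_{j+1}p_{j+1}+\lambda_jp_{j-1}$. Put $\ell=400$, $\lambda=\lambda_D$ and
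\[
P=\ell^{-1/2}\sum_{D-\ell<j\le D}p_j .
\]
Then $\|P\|_2=1$ and $\lambda\ge\sqrt{DN/2}\ge\theta$.

For $D-\ell<j\le D+1$ we have $|\lambda_j-\lambda|\le\lambda\ell/D$. This is because $\lambda_j$ is nondecreasing in this range, while $\lambda_j/\sqrt j$ is decreasing. If all of these $\lambda_j$ were equal to $\lambda$, then $(K-2\lambda)P$ would have exactly four nonzero coefficients, each of absolute value $\lambda/\sqrt\ell$. It follows that
\[
\|(K-2\lambda)P\|_2\le\frac{2\lambda}{\sqrt\ell}+\frac{2\lambda\ell}D\le0.15\,\lambda .
\]
Outside $A$ we have $K<\lambda$, and so $|K-2\lambda|>\lambda$. Thus $\E[P^21_{G\setminus A}]\le0.15^2<1/40$. Theorem~\ref{thm:main}, applied in the vector space $G$, completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:pd}}\label{sec:pd}

The decomposition comes from the duplicate-variable expansion that Ginibre~\cite{Gin} used to prove correlation inequalities for ferromagnets. Normalize so that $\|P\|_m=1$, and define
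\[
g(t)=\E_x\big(P(x)+P(x+t)\big)^{2m}.
\]
We have $P(x)+P(x+t)=2\sum_{\gamma\cdot t=0}\widehat P(\gamma)\chi_\gamma(x)$. Therefore
\[
g(t)=4^m\sum_{\gamma_1+\dots+\gamma_{2m}=0}\widehat P(\gamma_1)\cdots\widehat P(\gamma_{2m})\;1[\gamma_1\cdot t=\dots=\gamma_{2m}\cdot t=0].
\]
So $g$ is a nonnegative combination of indicators of subspaces of codimension at most $2m$.

All moments of $P$ are nonnegative, because $\widehat P\ge0$. Hence
\[
\E g=\sum_{j=0}^{2m}\binom{2m}j\,\E P^j\,\E P^{2m-j}\ge\binom{2m}m\ge\frac{4^m}{2m+1}.
\]
Suppose that $t\notin2A$. For every $x$, at least one of $|P(x)|$ and $|P(x+t)|$ is less than $1/5$. So
\[
g(t)\le2\,\E\big(|P|+\tfrac15\big)^{2m}\le2\cdot1.7^{2m}.
\]
The fraction of the mass of $g$ that lies outside $2A$ is therefore at most $(4m+2)\,0.85^{2m}$. This is less than $1/2$ for $m\ge16$. So one of the subspaces in the decomposition has more than half of its points in $2A$, and that subspace is contained in $4A$. \qed

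\end{document}
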